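\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\seg}{\trianglelefteq}

\begin{document}

\title[Random-like forcing at an inaccessible]{Random-Like Forcing at an Inaccessible Cardinal: a Short Construction and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random real forcing is c.c.c.\ and adds no unbounded real. Cohen and Shelah proposed an analogue for an inaccessible $\lambda$ with a suitable diamond sequence: a tree forcing that is $\lambda^+$-c.c., $\lambda$-bounding and ${<}\lambda$-strategically complete. From the same hypothesis we give a short construction of a tree forcing that is $\lambda^+$-c.c., $\lambda$-bounding and ${<}\lambda$-distributive. We obtain strategic completeness only in special cases, so we do not reprove their theorem as stated. That theorem is in fact incorrect. We locate an error in its proof, and from two inaccessibles we obtain a model in which its hypothesis holds and its conclusion fails.
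\end{abstract}

\maketitle

\section*{Introduction}

The meagre ideal and the null ideal on the real line give rise to Cohen forcing and random real forcing. The first generalizes at once to ${}^\lambda2$ for an inaccessible $\lambda$. For the second we have no measure to work with, so one asks instead for a forcing with similar behaviour. It should add a $\lambda$-real, satisfy the $\lambda^+$-chain condition, be ${<}\lambda$-strategically complete, and be $\lambda$-bounding.

Shelah \cite{Sh} found such a forcing for weakly compact $\lambda$. Friedman and Laguzzi \cite{FL} built one for inaccessible $\lambda$ by a recursion of length $\lambda^+$, from a diamond on $\lambda^+$ which implies $2^\lambda=\lambda^+$. Cohen and Shelah \cite{CS} assume a \emph{good structure}: essentially, $\Diamond_{S_*}$ for a stationary $S_*\subseteq\lambda$ that reflects only at inaccessibles. From it they define a forcing $\Q_\lambda$, and their main theorem \cite[Corollary 41]{CS} asserts that $\Q_\lambda$ has all the properties above.

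Our aim was a simpler proof of that theorem at full strength. We fall short of this, because the theorem does not hold as stated. We prove the following.
\begin{enumerate}
\item Every good structure yields a tree forcing which adds a $\lambda$-real and is $\lambda$-linked, $\lambda$-bounding and ${<}\lambda$-distributive, and hence preserves cardinals and cofinalities (Corollary \ref{main}). It is also ${<}\lambda$-strategically complete if $\lambda$ is weakly compact, or if $S_*$ is a non-reflecting set of inaccessibles.
\item Claim 29(3) of \cite{CS}, on which the proof there rests, is false whenever $S_*$ is non-reflecting (Claim \ref{error}).
\item Relative to two inaccessibles, it is consistent that a good structure exists while no forcing with all the desired properties is $\lambda$-linked, or is definable together with its new $\lambda$-real from a subset of $\lambda$ (Theorem \ref{nogo}). In that model the main theorem of \cite{CS} fails.
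\end{enumerate}
By (3), strategic completeness cannot in general be added to (1). We neither prove nor refute the weaker statement that a good structure yields \emph{some} forcing with the desired properties.

The trees in (1) are pruned on nowhere stationary sets of levels, an idea of \cite{Sh}. The pruning is dictated by the diamond, an idea of \cite{CS} that goes back to Jensen's Suslin trees \cite{Je}. Our change is to let the set of pruning levels depend on how far up the tree one looks. The reflection property that \cite{Sh} draws from weak compactness then follows directly from density. The diamond only has to guess sets of nodes, and we need neither auxiliary forcings at smaller cardinals nor a fusion sequence of conditions. The whole proof of (1) is in Section \ref{construction}. Section \ref{limits}, which it does not use, contains (2) and (3).

Notation:
\begin{enumerate}
\item as in \cite{CS}, $p\le q$ means that $q$ is the stronger condition;
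\item $\lg(\eta)$ is the length of $\eta$, and $\eta\seg\nu$ means that $\nu$ extends $\eta$;
\item statements of \cite{CS} are numbered as in its version of January 2023.
\end{enumerate}

\section{Preliminaries}

Throughout, $\lambda$ is strongly inaccessible.

\begin{defn}
Let $\PP$ be a forcing.
\begin{enumerate}
\item In the game $\Game_\alpha(p,\PP)$, players COM and INC build an increasing sequence of conditions above $p$ for $\alpha$ rounds. COM moves first in every round, and wins if she can always move. $\PP$ is \emph{$\alpha$-strategically complete} if she has a winning strategy for every $p$, and \emph{${<}\lambda$-strategically complete} if this holds for all $\alpha<\lambda$.
\item $\PP$ is \emph{${<}\lambda$-distributive} if any intersection of fewer than $\lambda$ dense open sets is dense.
\item $\PP$ is \emph{$\lambda$-linked} if it is a union of $\lambda$ sets of pairwise compatible conditions.
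\item $\PP$ is \emph{$\lambda$-bounding} if every function $\lambda\to\lambda$ in the extension is pointwise below one in the ground model.
\item $\PP$ \emph{resembles random real forcing} if it is non-trivial, $\lambda^+$-c.c., ${<}\lambda$-strategically complete and $\lambda$-bounding.
\end{enumerate}
\end{defn}

A ${<}\lambda$-strategically complete forcing is ${<}\lambda$-distributive, and a $\lambda$-linked forcing is $\lambda^+$-c.c. A ${<}\lambda$-distributive $\lambda^+$-c.c.\ forcing preserves cardinals and cofinalities.

\begin{defn}
Fix cardinals $2\le\theta_\epsilon<\lambda$ for $\epsilon<\lambda$. Let $\T_\alpha=\prod_{\epsilon<\alpha}\theta_\epsilon$, let $\T_{<\alpha}$ and $\T_{\le\alpha}$ be the corresponding unions, and let $\T=\T_{<\lambda}$. A \emph{tree} is a subset of $\T$ closed under initial segments. It is \emph{bounded} if it misses some level $\T_\alpha$ with $\alpha<\lambda$. Its \emph{branches} are the members of $\T_\lambda$ whose proper initial segments all lie in it. We write $p^{[\eta]}$ for the set of nodes of $p$ comparable with $\eta$.
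\end{defn}

\section{A New $\lambda$-Real from a Diamond}\label{construction}

\subsection{Good Structures and Tenuous Sets}

\begin{defn}[\cite{CS}]
A \emph{good structure} consists of $\lambda$ together with:
\begin{enumerate}
\item a stationary set $S_*\subseteq\lambda$ of strong limit cardinals such that, whenever $\cf(\delta)>\omega$ and $S_*\cap\delta$ is stationary in $\delta$, $\delta$ is inaccessible;
\item an increasing sequence $\langle\theta_\epsilon:\epsilon<\lambda\rangle$ as above, with $\theta_\epsilon<\delta$ whenever $\epsilon<\delta\in S_*$;
\item a $\Diamond_{S_*}$-sequence.
\end{enumerate}
$S_*$ is \emph{non-reflecting} if it is stationary in no $\delta<\lambda$ of uncountable cofinality.
\end{defn}

Fix a good structure for this section. Using a bijection between $\T$ and $\lambda$, we view the diamond as a sequence of sets $X_\delta\subseteq\T_{<\delta}$ such that, for each $\Lambda\subseteq\T$, stationarily many $\delta\in S_*$ satisfy $X_\delta=\Lambda\cap\T_{<\delta}$.

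Call $S$ \emph{tenuous} if $S\subseteq S_*$ and every limit ordinal $\delta\le\lambda$ has a club disjoint from $S$. This is automatic when $\cf(\delta)=\omega$. Subsets and finite unions of tenuous sets are tenuous, and so is any subset of $S_*$ that contains none of its limit points.

\begin{claim}\label{union}
Let $\Lambda\subseteq\T$, and for $\eta\in\Lambda$ let $S_\eta$ be a tenuous set of ordinals greater than $\lg(\eta)$. Then $\bigcup_{\eta\in\Lambda}S_\eta$ is tenuous.
\end{claim}

\begin{proof}
We need only consider $\delta\le\lambda$ of uncountable cofinality in which $S_*$ is stationary. Such a $\delta$ is an inaccessible limit of members of $S_*$, so $|\T_\alpha|<\delta$ for $\alpha<\delta$. Hence some club $C_\alpha$ of $\delta$ misses $S_\eta$ for all $\eta\in\Lambda\cap\T_\alpha$. The diagonal intersection of the $C_\alpha$ misses the union.
\end{proof}

\subsection{Defining the Forcing}

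\begin{defn}\label{prune}
We define sets $B_\delta\subseteq\T_\delta$ by recursion on $\delta\in S_*$. For $\eta\in\T$ and $S\subseteq S_*$ write
\[
p_{\eta,S}=\{\nu\in\T^{[\eta]}:\nu\rest\delta\notin B_\delta\text{ whenever }\delta\in S\text{ and }\lg(\eta)<\delta\le\lg(\nu)\}.
\]
Call $\delta\in S_*$ \emph{active} if for every $\eta\in\T_{<\delta}$ and every tenuous $S\subseteq\delta$ there is $\nu\in X_\delta$ with $\eta\seg\nu\in p_{\eta,S}$. This refers only to the $B_{\delta'}$ with $\delta'<\delta$. If $\delta$ is active, let $B_\delta$ consist of the nodes in $\T_\delta$ with no initial segment in $X_\delta$. Otherwise let $B_\delta=\emptyset$.
\end{defn}

The tree $p_{\eta,S}$ shrinks as $S$ grows, and $p_{\eta,S}\cap\T_{\le\gamma}$ depends only on $\eta$ and $S\cap(\lg(\eta),\gamma]$. Also
\begin{equation}\tag{$*$}
\eta\seg\nu\in p_{\eta,S}\quad\Longrightarrow\quad p_{\nu,S}=(p_{\eta,S})^{[\nu]}.
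\end{equation}

\begin{claim}\label{alive}
If $S$ is tenuous then $p_{\eta,S}$ meets $\T_\gamma$ for every $\gamma<\lambda$.
\end{claim}

\begin{proof}
We use induction on $\gamma$, for all $\eta$ at once. Only a limit $\gamma>\lg(\eta)$ needs an argument. If $\gamma$ is an active member of $S$, choose $\nu\in X_\gamma$ with $\eta\seg\nu\in p_{\eta,S}$. Otherwise let $\nu=\eta$. Take a club of $\gamma$ above $\lg(\nu)$ and disjoint from $S$. Build a chain in $p_{\nu,S}$ with one node on each level of this club, using the induction hypothesis and $(*)$ at successor steps and unions at limits. The union of the chain is not removed at level $\gamma$, since either $\gamma\notin S$, or $B_\gamma=\emptyset$, or it extends $\nu\in X_\gamma$.
\end{proof}

\begin{defn}
A set $U\subseteq\T$ is \emph{large at $\eta$} if for every $\gamma<\lambda$ there is a tenuous $S$ with $p_{\eta,S}\cap\T_{\le\gamma}\subseteq U$. A \emph{condition} of $\Q$ is a tree $p$ with a node $\eta$ such that $p=p^{[\eta]}$ and $p$ is large at every $\nu$ with $\eta\seg\nu\in p$. The order is reverse inclusion.
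\end{defn}

\noindent\underline{Explanation:} The set $S$ may change with $\gamma$. In \cite{CS} a single $S$ serves the whole tree, and this is the essential difference.

\medskip
A condition $p$ contains all immediate successors of each of its nodes $\nu\trianglerighteq\eta$. So $\eta$ is unique, and we call it the \emph{trunk} $\tr(p)$. For such $\nu$, the tree $p^{[\nu]}$ is a condition with trunk $\nu$. By Claim \ref{alive}, every node of $p$ has extensions in $p$ on all higher levels. By $(*)$, $p_{\eta,S}$ is a condition when $S$ is tenuous.

\begin{claim}\label{interior}
If $U$ is large at $\eta$, then some condition $p\subseteq U$ has trunk $\eta$.
\end{claim}

\begin{proof}
Let $p$ be the set of $\nu\in\T^{[\eta]}$ such that $U$ is large at every $\rho$ with $\eta\seg\rho\seg\nu$. It is a tree, and $\eta\in p\subseteq U$. Fix $\eta\seg\nu\in p$ and $\gamma<\lambda$. For each $\beta<\lambda$ choose a tenuous $S_\beta$ with $p_{\nu,S_\beta}\cap\T_{\le\beta}\subseteq U$. As $\lambda$ is inaccessible, one set $S$ equals $S_\beta\cap(\gamma+1)$ for unboundedly many $\beta$. If $\nu\seg\rho\in p_{\nu,S}\cap\T_{\le\gamma}$, then $(*)$ gives $p_{\rho,S_\beta}\cap\T_{\le\beta}\subseteq U$ for all these $\beta$, so $U$ is large at $\rho$. Thus $p_{\nu,S}\cap\T_{\le\gamma}\subseteq p$, and $p$ is large at $\nu$.
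\end{proof}

\subsection{Properties of the Forcing}

We begin with two cases of strategic completeness, which are not used in the later proofs. In the first, $\Q$ is equivalent to a Suslin tree of Jensen's kind. The second uses the strategy of \cite{Sh}.

\begin{claim}\label{complete}
\begin{enumerate}
\item If $S_*$ is a non-reflecting set of inaccessibles (for instance, those below the first Mahlo cardinal), then $\Q$ is ${<}\lambda$-strategically complete.
\item If $\lambda$ is weakly compact, then $\Q$ is $\lambda$-strategically complete.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Bounded subsets of $S_*$ are tenuous, so $p_{\eta,S_*}$ is the strongest condition with trunk $\eta$. In a game of length $\alpha$, COM plays only such conditions, with $\lg(\eta)>\alpha$. At a limit round let $\eta$ be the union of the trunks so far. Either it is one of them, or $\lg(\eta)$ is singular and hence outside $S_*$. So $\eta$ lies in all her earlier moves, and $p_{\eta,S_*}$ is a legal move.

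(2) Let $p$ have trunk $\eta$. Consider the pairs $(\gamma,S)$ with $S\subseteq\gamma+1$ tenuous and $p_{\eta,S}\cap\T_{\le\gamma}\subseteq p$, ordered by end-extension. The tree property gives $S\subseteq S_*$ with $p_{\eta,S}\subseteq p$, all of whose bounded parts are tenuous. Stationary subsets of $\lambda$ reflect, so $S$ is tenuous.

Thus COM can play conditions $p_{\eta_i,S_i}$ with $S_i$ tenuous. She also picks clubs $E_i\subseteq\lambda\setminus S_i$, and makes the lengths $\lg(\eta_i)\in\bigcap_{j<i}E_j$ strictly increasing. At a limit round $i$, the length of $\eta_i=\bigcup_{j<i}\eta_j$ is in each earlier $E_j$, so $\eta_i$ lies in all her earlier moves. The set $S_i=\bigcup_{j<i}(S_j\setminus(\lg(\eta_j)+1))$ is tenuous by Claim \ref{union}, and $p_{\eta_i,S_i}$ is a legal move.
\end{proof}

\begin{claim}\label{linked}
$\Q$ is $\lambda$-linked.
\end{claim}

\begin{proof}
The union of two tenuous sets is tenuous, so the intersection of two conditions with the same trunk is a condition. There are $\lambda$ trunks.
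\end{proof}

\begin{thm}\label{fusion}
Let $p\in\Q$, and let $D_i\subseteq\Q$ be dense open for $i<\lambda$. There are $q\ge p$ with the same trunk, and ordinals $\delta_i<\lambda$, such that $q^{[\nu]}\in D_i$ for all $i<\lambda$ and $\nu\in q\cap\T_{\delta_i}$.
\end{thm}

\begin{proof}
Let $\varrho=\tr(p)$.

\textbf{The levels.} Given $\delta_j$ for $j<i$, let $\alpha_i=\sup(\{\lg(\varrho)\}\cup\{\delta_j:j<i\})$, and let $\Lambda_i$ be the set of trunks longer than $\alpha_i$ of members of $D_i$. For any $\eta\in\T$, the set $\T\setminus\{\nu\in\Lambda_i:\eta\seg\nu\}$ is not large at $\eta$. Otherwise it would include a condition with trunk $\eta$, by Claim \ref{interior}, and no extension of that condition could have its trunk in $\Lambda_i$, contrary to density. So there is $\gamma(\eta)<\lambda$ such that, for \emph{every} tenuous $S$, some $\nu\in\Lambda_i\cap\T_{\le\gamma(\eta)}$ satisfies $\eta\seg\nu\in p_{\eta,S}$.

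Club many $\delta$ satisfy $\gamma(\eta)<\delta$ for all $\eta\in\T_{<\delta}$. Among them choose $\delta_i\in S_*$ with $\delta_i>\alpha_i$ and $X_{\delta_i}=\Lambda_i\cap\T_{<\delta_i}$. Then $\delta_i$ is active.

\textbf{The condition.} The set $S^0=\{\delta_i:i<\lambda\}$ contains none of its limit points, so it is tenuous. The sets $X_{\delta_i}$ are pairwise disjoint; let $\Lambda$ be their union. For $\eta\in X_{\delta_i}$ choose $r_\eta\in D_i$ with trunk $\eta$, and put
\[
U=\{\nu\in p\cap p_{\varrho,S^0}:\nu\in r_\eta\text{ whenever }\eta\in\Lambda\text{ and }\eta\seg\nu\}.
\]
Given $\gamma<\lambda$, choose tenuous sets $S^1$ and $S_\eta\subseteq(\lg(\eta),\lambda)$, for $\eta\in\Lambda$, with
\[
p_{\varrho,S^1}\cap\T_{\le\gamma}\subseteq p,\qquad p_{\eta,S_\eta}\cap\T_{\le\gamma}\subseteq r_\eta.
\]
By Claim \ref{union}, $S=S^0\cup S^1\cup\bigcup_\eta S_\eta$ is tenuous. Members of $\Lambda$ are longer than $\varrho$, so $p_{\varrho,S}\cap\T_{\le\gamma}\subseteq U$. Thus $U$ is large at $\varrho$, and Claim \ref{interior} gives a condition $q\subseteq U$ with trunk $\varrho$.

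If $\nu\in q\cap\T_{\delta_i}$ then $\nu\notin B_{\delta_i}$, so $\nu$ extends some $\eta\in X_{\delta_i}$. Then $q^{[\nu]}\subseteq r_\eta$, and hence $q^{[\nu]}\in D_i$.
\end{proof}

\begin{cor}\label{main}
For every good structure, $\Q$ adds a new member of $\T_\lambda$ and is $\lambda$-linked, $\lambda$-bounding and ${<}\lambda$-distributive. So it preserves cardinals and cofinalities and adds no $\lambda$-Cohen real. In both cases of Claim \ref{complete} it resembles random real forcing.
\end{cor}

\begin{proof}
Trunks can be lengthened at will and steered off any given branch, so the union of the trunks in the generic filter is a new member of $\T_\lambda$. Given $p$ and a name $\dot f$ for a function $\lambda\to\lambda$, apply Theorem \ref{fusion} to the sets of conditions deciding $\dot f(i)$. Then $q$ leaves at most $|\T_{\delta_i}|<\lambda$ possible values for $\dot f(i)$, which gives a bound. Finally, in Theorem \ref{fusion}, if $\alpha<\lambda$ and $\nu\in q\cap\T_{\delta_\alpha}$ then $q^{[\nu]}\in\bigcap_{i<\alpha}D_i$. This gives distributivity.
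\end{proof}

\section{Why Strategic Completeness Is Lost}\label{limits}

\subsection{The Original Forcing}

In this subsection we use the notation and the diamond sequence of \cite{CS}. At a \emph{successful} $\delta\in S_*$, the diamond codes trees $q^*_{\delta,\eta}\subseteq\T_{<\delta}$, for $\eta\in\Lambda^*_\delta$, with union $r^*_\delta$. Unwinding \cite[Definition 27(4)]{CS}, the tree $p^*_{\eta,\lambda,S}$ is given by the displayed formula of our Definition \ref{prune}, with $B_\delta$ replaced by
\[
B^*_\delta={\lim}_\delta(r^*_\delta)\setminus\bigcup\{{\lim}_\delta(q^*_{\delta,\eta}):\eta\in\Lambda^*_\delta\}
\]
for successful $\delta$, and by $B^*_\delta=\emptyset$ otherwise. Here $\lim_\delta(r)$ is the set of nodes in $\T_\delta$ whose proper initial segments lie in $r$. According to \cite[Claim 29(3)]{CS}, $p^*_{\eta,\lambda,S}$ is a condition for every tenuous $S$, and in particular it has a branch.

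\begin{claim}\label{error}
If $S_*$ is non-reflecting, then $p^*_{\langle\rangle,\lambda,S}$ is bounded for some tenuous $S$.
\end{claim}

\begin{proof}
Let $\Lambda$ be any maximal set of pairwise incomparable nodes of $\T$. For stationarily many $\delta\in S_*$, the diamond codes the cones $(\T_{<\delta})^{[\eta]}$, $\eta\in\Lambda\cap\T_{<\delta}$, and their union is $\T_{<\delta}$. Full cones belong to all the auxiliary forcings of \cite{CS}, so such a $\delta$ is successful, and
\begin{equation}\tag{$**$}
B^*_\delta=\{\nu\in\T_\delta:\text{no proper initial segment of $\nu$ is in }\Lambda\}.
\end{equation}

Let $U$ be the tree of nodes with no initial segment in any $B^*_\delta$. Given $y\in\T_\lambda$, apply $(**)$ to the minimal nodes that are not initial segments of $y$. We get $y\rest\delta\in B^*_\delta$ for some $\delta$. So every node has an extension outside $U$, and we may apply $(**)$ again, now to the minimal nodes outside $U$. For the resulting $\delta$ we have $B^*_\delta=\lim_\delta(U)$, so $U\cap\T_\delta=\emptyset$. Finally, $S=S_*\cap(\delta+1)$ is tenuous, and $p^*_{\langle\rangle,\lambda,S}$ agrees with $U$ on $\T_{\le\delta}$.
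\end{proof}

The faulty step is ``Case 2'' in the proof of \cite[Claim 29(3)]{CS}. A path is chosen there through one of the guessed trees, but nothing keeps it inside the condition being extended. One could discard the trees that die, but the proof of the chain condition needs all of them. We now show that no definable modification succeeds.

\subsection{Branches and Thin Trees}

We use the following results of Jensen \cite{Je}; see also \cite{De}. If $V=L$ and $\lambda$ is inaccessible but not weakly compact, then:
\begin{itemize}
\item[(J1)] $\lambda$ has a non-reflecting stationary subset, and $\Diamond_S$ holds for every stationary $S\subseteq\lambda$;
\item[(J2)] there is a $\lambda$-Suslin tree;
\item[(J3)] there are clubs $C_\delta\subseteq\delta$, for the singular limit ordinals $\delta<\lambda$, such that $\otp(C_\delta)<\delta$ and every limit point $\gamma<\delta$ of $C_\delta$ is singular with $C_\gamma=C_\delta\cap\gamma$.
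\end{itemize}
Recall also that ${<}\lambda$-closed forcing adds no sequences of length less than $\lambda$, and preserves $\Diamond_S$-sequences and $\lambda$-Suslin trees.

The next claim adapts the use of squares to lengthen games in \cite{Ve,IY}.

\begin{claim}\label{branch}
Let $\lambda$ be the first inaccessible and assume {\rm(J3)}. If $\PP$ is ${<}\lambda$-strategically complete, $p\in\PP$, and $D_i$ is dense open for $i<\lambda$, then there is an increasing sequence $\langle p_i:i<\lambda\rangle$ above $p$ with $p_i\in D_i$.
\end{claim}

\begin{proof}
Let $E$ be the club consisting of $0$ and the uncountable strong limit cardinals below $\lambda$, which are all singular. Put $n(\alpha)=\min(E\setminus(\alpha+1))$. For $0<\delta\in E$, replace $C_\delta$ by $C_\delta\cap E$ if this is cofinal in $\delta$, and otherwise by a cofinal $\omega$-sequence. These clubs still cohere, and their limit points are in $E$.

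Define clubs $F_\delta\subseteq\delta$ by recursion on limit $\delta<\lambda$. If $\delta\notin E$, let $F_\delta=[\max(E\cap\delta),\delta)$. If $\delta\in E$, let $\pi:\rho\to C_\delta$ be the increasing enumeration, so that $\rho<\delta$, and let $F_\delta=\pi[F_\rho]$. By induction,
\[
\otp(F_\delta)<n(\min F_\delta),\qquad F_\gamma=F_\delta\cap\gamma\ \text{ for limit points $\gamma$ of }F_\delta.
\]
Both are clear for $\delta\notin E$. For $\delta\in E$, the first holds because $\min F_\delta\ge\min F_\rho$. For the second, a limit point $\gamma<\delta$ is $\pi(\xi)$ for a limit point $\xi$ of $F_\rho$, and $C_\gamma=\pi[\xi]$, so $F_\gamma=\pi[F_\xi]=\pi[F_\rho\cap\xi]$.

Call a non-empty closed bounded set $c\subseteq\lambda$ \emph{admissible} if $c\cap\gamma=F_\gamma$ for each limit point $\gamma$ of $c$. Then $\otp(c)<n(\min c)$. At stage $i$ we choose $p_i$ and, for each admissible $c$ with maximum $i$, a position $h_c$ in a game of length $n(\min c)$, so that:
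\begin{itemize}
\item in $h_c$, COM has followed a winning strategy fixed at stage $\min c$, and has made one move for each element of $c$;
\item $h_c$ extends $h_{c\cap(j+1)}$ for $j\in c$;
\item $h_c$ ends with a move of COM that is $\le p_i$ and is $\ge p_j$ for all $j<i$.
\end{itemize}

First we need a bound $r$ for $p$ and all $p_j$, $j<i$. This is trivial unless $i$ is a limit. In that case the positions $h_{F_i\cap(j+1)}$, $j\in F_i$, combine into a position with $\otp(F_i)<n(\min F_i)$ rounds. Let $r$ be COM's next move; this defines $h_{F_i\cup\{i\}}$. Next fix a winning strategy in $\Game_{n(i)}(r,\PP)$, and let $h_{\{i\}}$ consist of its first move $r'$.

For each remaining $c$, the set $c\cap i$ is admissible, and INC may continue $h_{c\cap i}$ with any condition above $r'$. So the conditions extending COM's reply to some such move form a dense open set above $r'$. There are fewer than $\lambda$ sets $c$, so by distributivity some $p_i\in D_i$ above $r'$ lies in all these dense sets. The corresponding moves and replies define the positions $h_c$.
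\end{proof}

Call a tree \emph{thin} if it has at most one branch. A thin tree stays thin after ${<}\lambda$-closed forcing, since two distinct branches could be decided along a $\lambda$-sequence of conditions.

\begin{claim}\label{separate}
Assume there is a $\lambda$-Suslin tree. Let $\R$ be ${<}\lambda$-closed, and let $\dot t$ name a tree whose intersection with each thin tree of the ground model is bounded. Then any $u,v\in\R$ have extensions which, for some $i<\lambda$, decide $\dot t\cap\T_i$ and give it disjoint values.
\end{claim}

\begin{proof}
For $w\in\R$, the tree $\{\nu:w\Vdash\nu\in\dot t\}$ is bounded. Otherwise it, or one of its branches, would give an unbounded thin tree that $w$ forces to be inside $\dot t$. So there is $\gamma(w)<\lambda$ such that each $\nu\in\T_{\gamma(w)}$ is forced out of $\dot t$ by some extension of $w$.

Let $A$ be a $\lambda$-Suslin tree in which every node has extensions on all higher levels. By a theorem of Kurepa \cite[Proposition 7.9]{Ka}, a tree of height $\lambda$ whose levels are all smaller than some fixed $\theta<\lambda$ has a cofinal branch. So, for each $\theta<\lambda$, every node of $A$ has at least $\theta$ extensions on all sufficiently high levels. We can therefore choose recursively an increasing sequence of levels $A_i$ of $A$, for $i<\lambda$, and conditions $w_a\ge u$ for $a\in A_i$, such that:
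\begin{itemize}
\item $w_a\le w_b$ when $a<_Ab$;
\item for $a\in A_i$, $w_a$ decides $\dot t\cap\T_i$, say as $t_a$;
\item for $a\in A_i$ and $\nu\in\T_{\gamma(w_a)}$, some $b\in A_{i+1}$ above $a$ has $w_b\Vdash\nu\notin\dot t$.
\end{itemize}
The closure of $\R$ is used at limit stages and for the second item.

The union $U$ of the sets $t_a$ is a tree, and we claim that it has no branch. Given $y\in\T_\lambda$, the set $\bigcup_i\{a\in A_i:y\rest i\notin t_a\}$ is open in the Suslin tree $\bigcup_iA_i$, and it is dense by the third item. A maximal antichain inside it is bounded, so it includes a whole level $A_i$. Then $y\rest i\notin U$.

Thus $U$ is thin. Extend $v$ to a condition that, for some $i$, decides $\dot t\cap\T_i$ and makes it disjoint from $U$. Extend $u$ to any $w_a$ with $a\in A_i$.
\end{proof}

\subsection{A Model Where the Theorem Fails}

Let $\PP$ be ${<}\lambda$-distributive, and let $\dot x$ be a $\PP$-name for a member of $\T_\lambda$. Write $t(p)$ for the tree of nodes that some extension of $p$ forces to be initial segments of $\dot x$. It is unbounded, so $t(p)\cap t(q)$ is unbounded whenever $p$ and $q$ are compatible. The following proof combines the last two claims with Solovay's homogeneity argument \cite{So}.

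\begin{thm}\label{nogo}
Let $\lambda<\mu$ be the first two inaccessibles of $L$. In some generic extension $W$ of $L$ there is a good structure on $\lambda$, and the following holds for any choice of the cardinals $\theta_\epsilon$. Suppose that $\PP$ is ${<}\lambda$-strategically complete and $\lambda$-bounding, and that $\dot x$ names a new member of $\T_\lambda$. Then:
\begin{enumerate}
\item $\PP$ is not $\lambda$-linked;
\item if $\mathcal T=\{t(p):p\in\PP\}$ is definable from ordinals and a subset of $\lambda$, then $\PP$ is not $\lambda^+$-c.c.
\end{enumerate}
\end{thm}

\begin{proof}
We present the L\'evy collapse $\mathbb C$ as the product, with supports of size less than $\lambda$, of $\mu$ copies of $\mathrm{Col}(\lambda,\alpha)$ for each $\alpha\in[\lambda,\mu)$. It is ${<}\lambda$-closed, $\mu$-c.c.\ and weakly homogeneous, and it makes $\mu=\lambda^+$. Deleting fewer than $\mu$ factors leaves a copy of $\mathbb C$. Let $W=L[G]$ with $G$ generic for $\mathbb C$. In $L$ we get a good structure from (J1), by taking $\theta_\epsilon=\aleph_\epsilon$ and intersecting the stationary set with a club. It remains good in $W$.

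Fix $\T$, $\PP$ and $\dot x$ in $W$. For (1), assume that $\PP$ is the union of linked sets $\PP_j$, $j<\lambda$, and let $Z\subseteq\lambda$ code $\T$ and the sequence of sets
\[
K_j=\{t(q)\cap\T_i:q\in\PP_j,\ i<\lambda\}.
\]
For (2), let $Z\subseteq\lambda$ code $\T$ and the set used to define $\mathcal T$. In either case $Z$ lies in an extension $M$ of $L$ by fewer than $\mu$ of the factors. There is a $\lambda$-Suslin tree in $M$, by (J2).

In $W$, list the thin trees of $M$ as $U_i$, $i<\lambda$; they are still thin. By Claim \ref{branch} every $t(p)$ has a branch, and since $\dot x$ is new it has at least two. So no $t(p)$ is included in $U_i$, and $\dot x$ is forced to leave $U_i$ at some level $\dot f(i)$. Choose $p\in\PP$ forcing $\dot f$ to be below a particular function in $W$. Then $t(p)\cap U_i$ is bounded for every $i$.

Write $t(p)=\dot t[H]$, where $\dot t\in M$ and $H$ is the part of $G$ on a product $\R$ of fewer than $\mu$ further factors. Choose $u\in H$ forcing that $\dot t$ is a tree whose intersection with each thin tree of $M$ is bounded. Claim \ref{separate} applies in $M$ to the conditions of $\R$ above $u$.

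(1) Let $p\in\PP_j$. We may assume that $u$ forces every level of $\dot t$ to belong to $K_j$. Claim \ref{separate} then gives two disjoint members of $K_j$ on the same level, although $\PP_j$ is linked. This is a contradiction.

(2) By homogeneity we may assume that $u$ forces ``$\mathbb C$ forces that $\dot t$ satisfies the definition of membership in $\mathcal T$''. The factors not used for $M$ include $\mu$ disjoint copies of $\R$, and by genericity $G$ contains the copy of $u$ in $\mu$ of them. This gives filters $H_\xi\ni u$ on $\R$, for $\xi<\mu$, which are pairwise mutually generic over $M$. Since $W$ is a $\mathbb C$-generic extension of each $M[H_\xi]$, we have $\dot t[H_\xi]=t(p_\xi)$ for some $p_\xi\in\PP$. By Claim \ref{separate} and mutual genericity, any two of these trees have bounded intersection. So the $p_\xi$ form an antichain of size $\mu=\lambda^+$.
\end{proof}

\begin{cor}
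In $W$ there are good structures on $\lambda$, and for none of them does the forcing $\Q_\lambda$ of \cite{CS} resemble random real forcing.
\end{cor}

\begin{proof}
The conditions of $\Q_\lambda$ are those trees $p^*_{\eta,\lambda,S}$, with $S$ tenuous, that satisfy \cite[Definition 15]{CS}. In such a tree $p$, every node lies on a branch and every node above the trunk splits. Moreover $p^{[\nu]}$ is again a condition for $\nu\in p$. So the union of the trunks in the generic filter is a new member of $\T_\lambda$. The forcing and this name are definable from the good structure, which is coded by a subset of $\lambda$. Apply Theorem \ref{nogo}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} S. Cohen and S. Shelah, \emph{Generalizing random real forcing for inaccessible cardinals}, Israel J. Math. 234 (2019), 547--580; arXiv:1603.08362.

\bibitem{De} K. J. Devlin, \emph{Constructibility}, Springer, 1984.

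\bibitem{FL} S.-D. Friedman and G. Laguzzi, \emph{A null ideal for inaccessibles}, Arch. Math. Logic 56 (2017), 691--697; arXiv:2004.11975.

\bibitem{IY} T. Ishiu and Y. Yoshinobu, \emph{Directive trees and games on posets}, Proc. Amer. Math. Soc. 130 (2002), 1477--1485.

\bibitem{Je} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Sh} S. Shelah, \emph{A parallel to the null ideal for inaccessible $\lambda$: Part I}, Arch. Math. Logic 56 (2017), 319--383; arXiv:1202.5799.

\bibitem{So} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970), 1--56.

\bibitem{Ve} D. Velleman, \emph{On a generalization of Jensen's $\square_\kappa$, and strategic closure of partial orders}, J. Symbolic Logic 48 (1983), 1046--1052.

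\end{thebibliography}

\end{document}
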